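\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\srank}{\operatorname{r}}

\title{Stability with Subgaussian Rates\\ via a Single Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the main theorem of Diakonikolas, Kane, and Pensia: with exponentially high probability, an i.i.d.\ sample from a distribution with finite covariance contains a large subset that is stable, in the sense required by robust mean estimation algorithms. We give a short and elementary proof. The samples are examined one at a time, and a sample is discarded if it would raise a certain potential by more than one. A single application of Markov's inequality then bounds the number of discarded samples, the mean of the remaining ones, and their second moment. The argument uses no minimax duality, empirical process theory, matrix concentration, or rounding. It has explicit constants, avoids the logarithmic factor of the original bound, and applies to martingale differences as well.
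\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Suppose that $n$ points are drawn independently from a distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma$. An adversary who sees all of them then replaces at most $\eps n$ by points of its choice. The result is called an \emph{$\eps$-corrupted} sample, and the task is to estimate $\mu$ from it. With failure probability $\tau$, the optimal Euclidean error is of order
\begin{equation}\label{eq:rate}
\sqrt{\trace(\Sigma)/n}+\sqrt{\|\Sigma\|\eps}+\sqrt{\|\Sigma\|\log(1/\tau)/n}\;;
\end{equation}
see~\cite{LM21}. Polynomial-time robust estimation in high dimensions began with~\cite{DKK16,LRV16}. Many of the known algorithms, including the filter~\cite{DKK17,DK19}, succeed whenever most of the uncorrupted points form a \emph{stable} set (Definition~\ref{def:stability}). Their statistical analysis thus reduces to showing that a random sample has a large stable subset.

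Diakonikolas, Kane, and Pensia~\cite{DKP20} proved such a statement, matching~\eqref{eq:rate} up to a logarithmic factor in the first term. Oliveira, Rico, and Thompson~\cite{ORT26} recently removed that factor. Both proofs go through concentration bounds for counting and truncated empirical processes, which must hold uniformly over directions. Yet the hypothesis and the conclusion involve only the first two moments. This suggests the following question:
\begin{center}
\emph{Can a large stable subset be constructed directly,\\ without any uniform concentration bound?}
\end{center}

\subsection{Our Contributions}

We show that a greedy rule constructs such a subset. Its analysis needs the matrix determinant lemma, one derivative in one real variable, and Markov's inequality.

\paragraph{Basic Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\preceq$ for the positive semidefinite (PSD) order. The stable rank of a PSD matrix $\Sigma\neq0$ is $\srank(\Sigma)=\trace(\Sigma)/\|\Sigma\|$. Sets of points are multisets, and logarithms are natural. For a finite set $U\subset\R^d$, put
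$\mu_U=\frac1{|U|}\sum_{x\in U}x$ and $\overline\Sigma_U=\frac1{|U|}\sum_{x\in U}(x-\mu)(x-\mu)^T$.

\paragraph{Stability Condition}
We use the same definition as~\cite{DKP20}.

\begin{definition}[\cite{DK19,DKP20}]\label{def:stability}
Let $0<\gamma<1/2$ and $\delta\ge\gamma$. A finite set $S\subset\R^d$ is \emph{$(\gamma,\delta)$-stable} with respect to $\mu$ and $\sigma^2$ if each $U\subseteq S$ with $|U|\ge(1-\gamma)|S|$ satisfies
\[
\|\mu_U-\mu\|\le\sigma\delta
\qquad\text{and}\qquad
\|\overline\Sigma_U-\sigma^2I\|\le\sigma^2\delta^2/\gamma .
\]
\end{definition}

\paragraph{Our Results}
We prove the following form of the main theorem of~\cite{DKP20}. (The case $\Sigma=0$ is trivial.)

\begin{theorem}\label{thm:main}
Let $S$ consist of $n$ i.i.d.\ samples from a distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma\ne0$. Let $0<\tau<1$, $\eps\ge0$, and $C\ge1$, and let $\eps'$ satisfy
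\[
\eps+\frac{2\log(1/\tau)}{n}\le\eps'<\frac1{2C}.
\]
With probability at least $1-\tau$, some $S'\subseteq S$ with $|S'|\ge(1-\eps')n$ is $(C\eps',\delta)$-stable with respect to $\mu$ and $\|\Sigma\|$, where
\[
\delta=50\sqrt{C\left(\srank(\Sigma)/n+\eps'\right)} .
\]
\end{theorem}

For $C=2$ and $\eps'=\Theta(\eps+\log(1/\tau)/n)$, this gives
\[
\delta=O\left(\sqrt{\srank(\Sigma)/n}+\sqrt\eps+\sqrt{\log(1/\tau)/n}\right).
\]
This is~\cite[Theorem 1.4]{DKP20}, with $\srank(\Sigma)$ in place of $\srank(\Sigma)\log\srank(\Sigma)$.\footnote{As usual, $\log\srank(\Sigma)$ is read as $\max\{1,\log\srank(\Sigma)\}$. For $\tau\le1/2$ the convention does not affect the order of the bound. For $\tau$ near $1$ it is necessary, as a single random sign ($n=d=1$) shows.} Remark~\ref{rem:constant} shows that the constant hidden in $\Theta(\cdot)$ can be arbitrary.

The consequence for estimation follows as in~\cite{DKP20}, from the standard guarantee for stability-based algorithms (\cite{DK19}; see~\cite[Theorem 1.3]{DKP20}). That guarantee reads as follows, for a large absolute constant $C$. If $S$ has a $(C\eps',\delta)$-stable subset of size at least $(1-\eps')|S|$, then from $\eps'$ and any $\eps'$-corruption of $S$ the algorithm computes $\mu$ to within $O(\sigma\delta)$ in polynomial time. Combining it with Theorem~\ref{thm:main} gives:

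\begin{corollary}
Suppose that $\eps'=\eps+2\log(1/\tau)/n$ is below a small absolute constant. Given $\eps'$ and an $\eps$-corrupted sample, any stability-based algorithm has error at most a constant times~\eqref{eq:rate} with probability at least $1-\tau$. No median-of-means preprocessing is required.
\end{corollary}

\subsection{Related Work}

The proof in~\cite{DKP20} first truncates the distribution and relaxes subsets to weights. It applies minimax duality twice, once for the second moment and once for the mean. The dual problems are bounded using a counting lemma from~\cite{LM21}, its extension to PSD matrices by Gaussian rounding~\cite{DL22}, symmetrization and contraction, Talagrand's inequality, and the matrix Bernstein inequality. Finally, the weights are rounded to a subset. Hopkins, Li, and Zhang~\cite{HLZ20} use duality to treat bucket means, rather than the samples themselves.

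The closest recent work is~\cite{ORT26}. It proves stability at the optimal dimension-free rate under $p$ moments, for every $p\ge2$, by sharpening the analysis of the counting and truncation processes. The logarithm-free rate in Theorem~\ref{thm:main} is therefore not new; our contribution is the proof.

Several of our ideas have earlier sources. Controlling a sum of rank-one matrices by a moving barrier is due to Batson, Spielman, and Srivastava~\cite{BSS12}. Srivastava and Vershynin~\cite{SV13} applied this method to random vectors, one sample at a time. Optimizing over the position of the barrier yields a regularized top eigenvalue, a viewpoint developed in~\cite{ALO15,PV23}. Keeping or dropping rows online, with an analysis by the determinant lemma, appears in~\cite{CMP16}. Taking exponential moments of a truncated variable is standard in heavy-tailed estimation~\cite{Cat12}. What we add is a potential in which the mean and the second moment share one barrier, together with the exponential moment bound for its capped increments (Lemma~\ref{lem:step}).

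\subsection{Organization}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main} and relies on none of the works cited above. Section~\ref{sec:conclusion} discusses its scope.

\section{Stability for Finite Covariance Distributions}\label{sec:proof}

\paragraph{Problem Setting}
Under a covariance assumption alone, stability follows by Cauchy--Schwarz from bounds on the first two moments of one large subset. So the substance of Theorem~\ref{thm:main} is the next statement.

\begin{proposition}\label{prop:subset}
Let $x_1,\dots,x_n$ be i.i.d.\ with mean $\mu$ and covariance $\Sigma\neq0$. Let $0<\alpha<1$ and $\rho=\sqrt{\alpha\|\Sigma\|+\trace(\Sigma)/n}$. With probability at least $1-e^{-\alpha n/2}$, there is a subset $S'$ of the samples with $|S'|\ge(1-\alpha)n$ and
\begin{equation}\label{eq:moments}
\Big\|\sum_{x\in S'}(x-\mu)\Big\|\le5\rho n,
\qquad
\Big\|\sum_{x\in S'}(x-\mu)(x-\mu)^T\Big\|\le\frac{50\rho^2n}{\alpha}.
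\end{equation}
\end{proposition}

We define a potential that dominates both moments of a set, show that a fresh random point tends to raise it very little, and then build $S'$ greedily.

\subsection{The Potential Function}

Fix a real number $k>0$, which will be the number of points we may discard. For a finite set $R\subset\R^d$, write $m=\sum_{y\in R}y$ and $A=\sum_{y\in R}yy^T$. Call $u$ \emph{admissible} for $R$ if $u\ge k$ and $u>\|A\|$, and define
\[
F_R(u)=u+\frac{\|m\|^2}{u}-\log\det\Big(I-\frac Au\Big),
\qquad
\Phi(R)=\min_{u\text{ admissible}}F_R(u).
\]
The minimum is attained: $F_R$ is continuous, $F_R(u)\ge u$, and if $\|A\|\ge k$ then $F_R(u)\to\infty$ as $u\downarrow\|A\|$. Restricting to rational $u$ gives the same infimum, so $\Phi$ is a measurable function of the points. Since $-\log\det(I-A/u)\ge0$ and $u+\|m\|^2/u\ge2\|m\|$, we have
\begin{equation}\label{eq:dominate}
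\Phi(\emptyset)=k,
\qquad
\Phi(R)\ge\max\{k,\ \|A\|,\ 2\|m\|\}.
\end{equation}

The reason for minimizing over $u$ is the following trace bound, which does not involve the dimension.

\begin{claim}\label{claim:trace}
If $u$ attains $\Phi(R)$, then $M=mm^T/u^2+(uI-A)^{-1}-I/u$ is PSD and $\trace(M)\le1$.
\end{claim}

\begin{proof}
We have $M\succeq0$ because $(uI-A)^{-1}\succeq I/u$. Every number larger than $u$ is admissible, so $F_R'(u)\ge0$. In terms of the eigenvalues $\lambda_j$ of $A$,
\[
F_R'(u)=1-\frac{\|m\|^2}{u^2}-\sum_{j=1}^d\Big(\frac1{u-\lambda_j}-\frac1u\Big)=1-\trace(M). \qedhere
\]
\end{proof}

\subsection{Controlling a Single Step}

\begin{lemma}\label{lem:step}
Fix a finite set $R\subset\R^d$. Let $y$ be a random vector with mean zero and covariance $\Gamma$, and let $\Delta=\Phi(R\cup\{y\})-\Phi(R)$. Then
\[
\E\, e^{\min\{\Delta,1\}}\le1+12\big(\|\Gamma\|+\trace(\Gamma)/k\big).
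\]
\end{lemma}

\begin{proof}
Let $u$ and $M$ be as in Claim~\ref{claim:trace}; they do not depend on $y$. Set
\[
s=\frac{m^Ty}{u},\qquad q=y^T(uI-A)^{-1}y,\qquad w=s^2+q=y^TMy+\frac{\|y\|^2}{u}.
\]
Then $\E s=0$, and by Claim~\ref{claim:trace},
\[
\E w=\trace(M\Gamma)+\trace(\Gamma)/u\le\|\Gamma\|+\trace(\Gamma)/k.
\]
It therefore suffices to prove that, for every value of $y$,
\begin{equation}\label{eq:pointwise}
e^{\min\{\Delta,1\}}\le1+2s+12w .
\end{equation}

\emph{Case $w\ge1/4$.} Here $|s|\le\sqrt w\le2w$, so the right side is at least $1+8w\ge3>e$.

\emph{Case $w<1/4$.} Here $|s|<1/2$ and $q<1/4$. Since $q<1$, we have $yy^T\prec uI-A$, so $u$ is still admissible for $R\cup\{y\}$. The matrix determinant lemma gives
\[
\det\big(I-(A+yy^T)/u\big)=(1-q)\det(I-A/u).
\]
Using $\|y\|^2/u\le q$ and $-\log(1-q)\le2q$, we obtain
\[
\Delta\le F_{R\cup\{y\}}(u)-F_R(u)=2s+\frac{\|y\|^2}{u}-\log(1-q)\le 2s+3q=:z .
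\]
Now $z<7/4$ and $z^2\le8s^2+18q^2\le8w$. The inequality $e^z\le1+z+z^2$ holds for all $z\le7/4$, because $(e^z-1-z)/z^2$ is increasing and is below $1$ at $7/4$. Hence $e^\Delta\le1+2s+3q+8w\le1+2s+11w$, which proves~\eqref{eq:pointwise}.
\end{proof}

\subsection{Controlling the Mean and the Variance}

\begin{proof}[Proof of Proposition~\ref{prop:subset}]
Take $k=\alpha n$ and $y_t=\frac{\alpha}{5\rho}(x_t-\mu)$. The scaling is chosen so that the covariance $\Gamma$ of $y_t$ satisfies $\|\Gamma\|+\trace(\Gamma)/k=\alpha/25$.

Start with $R_0=\emptyset$. For $t=1,\dots,n$, let $\Delta_t=\Phi(R_{t-1}\cup\{y_t\})-\Phi(R_{t-1})$. If $\Delta_t\le1$, keep $y_t$ and set $R_t=R_{t-1}\cup\{y_t\}$. Otherwise discard it and set $R_t=R_{t-1}$. A kept point adds $\Delta_t$ to the potential, and a discarded point adds $1$ to the number of discarded points. Thus
\begin{equation}\label{eq:telescope}
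Z:=\sum_{t=1}^n\min\{\Delta_t,1\}=\big(\Phi(R_n)-k\big)+\big(n-|R_n|\big).
\end{equation}
The set $R_{t-1}$ is determined by $y_1,\dots,y_{t-1}$. Applying Lemma~\ref{lem:step} conditionally on these vectors, for $t=n,\dots,1$, gives
\[
\E\,e^Z\le(1+12\alpha/25)^n\le e^{k/2}.
\]
By Markov's inequality, $Z\le k$ with probability at least $1-e^{-k/2}$.

Both terms on the right of~\eqref{eq:telescope} are nonnegative. So on this event $n-|R_n|\le k$ and $\Phi(R_n)\le2k$. By~\eqref{eq:dominate},
\[
\Big\|\sum_{y\in R_n}y\Big\|\le k,\qquad\Big\|\sum_{y\in R_n}yy^T\Big\|\le2k .
\]
Let $S'$ consist of the $x_t$ for which $y_t$ was kept. Undoing the scaling gives~\eqref{eq:moments}.
\end{proof}

The rule uses $\mu$, $\|\Sigma\|$, and $\trace(\Sigma)$. This is harmless, since the estimation algorithms only need $S'$ to exist.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
After translating and scaling, we may assume that $\mu=0$ and $\|\Sigma\|=1$. Apply Proposition~\ref{prop:subset} with $\alpha=\eps'$; it fails with probability at most $e^{-\eps'n/2}\le\tau$. Here $\rho^2=\alpha+\srank(\Sigma)/n$ and $\delta=50\sqrt C\rho$. Put $\gamma=C\alpha<1/2$, and note that $\delta\ge\sqrt\gamma\ge\gamma$.

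Let $U\subseteq S'$ with $|U|\ge(1-\gamma)|S'|$. Then $|U|\ge n/4$ and $|S'\setminus U|\le\gamma n$. For a unit vector $v$, Cauchy--Schwarz and~\eqref{eq:moments} give
\[
\Big|\sum_{x\in U}v^Tx\Big|
\le\Big|\sum_{x\in S'}v^Tx\Big|+\Big(\gamma n\sum_{x\in S'}(v^Tx)^2\Big)^{1/2}
\le\big(5+\sqrt{50C}\big)\rho n .
\]
Hence $\|\mu_U\|\le4(5+\sqrt{50C})\rho\le\delta$.

By~\eqref{eq:moments} we also have $0\preceq\overline\Sigma_U\preceq(200\rho^2/\alpha)I$. Since $\rho^2/\alpha\ge1$, it follows that
\[
\|\overline\Sigma_U-I\|\le200\rho^2/\alpha\le\delta^2/\gamma . \qedhere
\]
\end{proof}

\begin{remark}\label{rem:constant}
The factor $2$ in front of $\log(1/\tau)/n$ can be replaced by any positive constant, at the cost of a constant factor in $\delta$. Fix $p\ge1$ and keep $y_t$ when $\Delta_t\le p$. The same two cases as in~\eqref{eq:pointwise} give $e^{\min\{\Delta,p\}}\le1+2s+5e^pw$. If we scale the $y_t$ by a further factor $e^{-p/2}$, then $Z=\sum_t\min\{\Delta_t,p\}$ satisfies $\E\,e^Z\le e^{k/5}$. So, except with probability $e^{-(p-1/5)k}$,
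\[
\big(\Phi(R_n)-k\big)+p\big(n-|R_n|\big)=Z\le pk .
\]
Then at most $k$ points are discarded and $\Phi(R_n)\le(p+1)k$, and the rest of the proof changes only in its constants.
\end{remark}

\section{Conclusions and Open Problems}\label{sec:conclusion}

We have shown that one pass over the samples, guided by one potential, produces a stable subset at the optimal rate. Independence was used only to apply Lemma~\ref{lem:step} conditionally on the past. The same proof therefore covers any sequence in which $x_t$, given $x_1,\dots,x_{t-1}$, has mean $\mu$ and a covariance $\Sigma_t$ with $\|\Sigma_t\|\le\sigma^2$ and $\trace(\Sigma_t)\le\nu$ almost surely. One replaces $\|\Sigma\|$ by $\sigma^2$ and $\trace(\Sigma)$ by $\nu$ throughout. The stability of bucket means~\cite[Theorem 1.7]{DKP20} is also a special case: apply Theorem~\ref{thm:main} to the bucket means with $\eps'=0.01$ and $C=10$.

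We have not treated the sharper dependence on $\eps$ that holds under higher moments (\cite[Theorem 1.8]{DKP20} and~\cite{ORT26}). That setting also requires a lower bound on the second moment of every large subset, which our potential does not provide. It would be interesting to know whether a lower barrier can supply it as simply.

\end{document}
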